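\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,mathtools,array,booktabs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\dv}{\operatorname{div}}

\title[Galois self-covers in arbitrary characteristic]{Galois self-covers of projective spaces in arbitrary characteristic}
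\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Galois self-covers $f:\PP^n\to\PP^n$, $n\ge2$, over every field. This extends the structure theorem of Luo and Zhang in characteristic zero, and the proof does not use the Shephard--Todd classification. In characteristic $p>0$ we determine, more generally, all finite groups $G$ for which every Weil divisor on $\PP^n/G$ has Cartier index prime to $p$. As applications, we compute the essential dimension of every Galois self-cover and decide when its normalized ramification divisor gives a log Calabi--Yau pair.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Unless stated otherwise, the ground field $k$ is algebraically closed of arbitrary characteristic $p\ge0$. The condition ``prime to $p$'' is vacuous when $p=0$.

\medskip

By a \emph{Galois self-cover} we mean a finite morphism $f:\PP^n\to\PP^n$ of degree greater than one whose function field extension is Galois. It is the quotient map by its Galois group $G\subset\PGL_{n+1}(k)$. We write
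$$f^*\cO(1)\cong\cO(q),\qquad q=Qm,$$
where $Q$ is a power of $p$ and $m$ is prime to $p$ (with $Q=1$ if $p=0$). Thus $|G|=q^n$.

For $p=0$, Luo and Zhang \cite[Theorem~1.1]{LZ26} showed that $f$ splits into blocks of rank at most two. Jiang and Luo \cite{JL26} then described the smooth complex projective varieties with an int-amplified Galois endomorphism. Both papers rely on the invariant theory of complex reflection groups, which breaks down when $p$ divides $|G|$. In that case representations need not be semisimple, and groups generated by pseudoreflections need not have polynomial invariants. Kemper and Malle \cite{KM97} classified the irreducible linear groups with polynomial invariants; see \cite{Bra23,Che26} for later work on modular linear quotients. The wild covers found below come from reducible groups.

Our structure theorem has two ingredients. First, let $m>1$ be prime to $p$. A \emph{block of degree $m$ and rank $r$} is a map $\Phi:k^r\to k^r$ of one of the following kinds:
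\begin{itemize}
\item $r=1$ and $\Phi(x)=x^m$;
\item $r=2$ and $\Phi$ is a pair of coprime forms of degree $m$ defining the quotient map of $\PP^1$ by a noncyclic group of order $m$.
\end{itemize}
Its group is $W(\Phi)=\{w\in\GL_r(k)\mid\Phi\circ w=\Phi\}$.

Second, let $p>0$ and $Q=p^a>1$. For a vector or matrix $x$, let $x^{(p^j)}$ denote its entrywise $p^j$-th power. We call a subgroup $\Lambda\subset k^n$ \emph{$Q$-balanced} if it is the zero set of $P_\Lambda(1,x)$ for a map of the form
\begin{equation}\label{eq:additive}
P_\Lambda(x_0,x)=x^{(Q)}+\sum_{j=0}^{a-1}x_0^{Q-p^j}A_j\,x^{(p^j)},
\qquad A_j\in\Mat_n(k),\quad\det A_0\ne0.
\end{equation}
The matrices $A_j$ are otherwise arbitrary. Every subgroup $M\subset k$ of order $Q$ is $Q$-balanced, with $P_M(x_0,x)=\prod_{\lambda\in M}(x-\lambda x_0)$. We apply $P_M$ to vectors entry by entry.

\begin{theorem}\label{thm:structure}
Let $n\ge2$, and let $f:\PP^n\to\PP^n$ be a Galois self-cover with group $G$ and $q=Qm$ as above. In suitable linear coordinates on the source and the target, one of the following holds.
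\begin{enumerate}
\item \emph{(Tame case: $Q=1$.)} There are blocks $\Phi_1,\dots,\Phi_s$ of degree $q$, with ranks $r_1+\dots+r_s=n+1$, such that
$$f([v_1:\dots:v_s])=[\Phi_1(v_1):\dots:\Phi_s(v_s)],\qquad v_i\in k^{r_i},$$
and $G=\bigl(\prod_iW(\Phi_i)\bigr)/\mu_q$, where $\mu_q$ acts by scalars.

\item \emph{(Additive case: $m=1$.)} There is a $Q$-balanced subgroup $\Lambda\subset k^n$ such that
$$f([x_0:x])=[x_0^q:P_\Lambda(x_0,x)],$$
and $G=\Lambda$ acts by translations on the chart $x_0=1$.

\item \emph{(Mixed case: $Q>1$ and $m>1$.)} We have $m\mid Q-1$. Put $\F=\F_p(\mu_m)$. There are blocks $\Phi_1,\dots,\Phi_s$ of degree $m$, with ranks $r_1+\dots+r_s=n$ and $W(\Phi_i)\subset\GL_{r_i}(\F)$, and $\F$-subspaces $M_i\subset k$ with $Q$ elements, such that
$$f([x_0:v_1:\dots:v_s])=\bigl[x_0^q:\Phi_1(P_{M_1}(x_0,v_1)):\dots:\Phi_s(P_{M_s}(x_0,v_s))\bigr],$$
and $G=\prod_i\bigl(M_i^{r_i}\rtimes W(\Phi_i)\bigr)$.
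\end{enumerate}
Conversely, all maps in \textup{(1)--(3)} are Galois self-covers with the stated groups.
\end{theorem}

\begin{remark}\label{rem:blocks}
$ $
\begin{enumerate}
\item By the list of finite subgroups of $\PGL_2(k)$ of order prime to $p$ \cite[Theorem~C]{Fab}, the blocks are, up to changes of coordinates, those in the following table with $m$ prime to $p$. The last column gives the name of $W(\Phi)$ in \cite{ST54}.
$$
\begin{array}{c|c|c|c}
\toprule
r & m & W(\Phi)/\mu_m & W(\Phi)\\
\midrule
1 & m>1 & 1 & \mu_m\\
2 & m\ge4\text{ even} & \text{dihedral} & G(m,2,2)\\
2 & 12 & A_4 & G_7\\
2 & 24 & S_4 & G_{11}\\
2 & 60 & A_5 & G_{19}\\
\bottomrule
\end{array}
$$
For $p=0$ we recover the theorem of Luo and Zhang. For $p>0$, every block satisfies $W(\Phi)\subset\GL_r(\F)$ in a suitable basis (Proposition~\ref{prop:blocks}).

\item For $n=1$, every nontrivial finite subgroup of $\PGL_2(k)$ gives a Galois self-cover, and the classification is classical (see Theorem~\ref{thm:dickson}). It includes groups such as $\PGL_2(\F_{p^a})$, which have no counterpart for $n\ge2$.

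\item A smooth quotient $\PP^n/G$ is isomorphic to $\PP^n$, by the separable form of Lazarsfeld's theorem \cite[V.3.5]{Kol96}. Hence Theorem~\ref{thm:structure} lists all nontrivial finite $G\subset\PGL_{n+1}(k)$, $n\ge2$, with smooth quotient.
\end{enumerate}
\end{remark}

Cases (2) and (3) come from the next result, which allows the quotient to be singular. It has one sporadic case. Let $\Omega\cong\SL_2(\F_4)\cong A_5$ be the subgroup of $\GL_3(\F_4)$ preserving the quadratic form $y_0^2+y_1y_2$.

\begin{theorem}\label{thm:quotient}
Let $p>0$ and $n\ge2$. Let $G\subset\PGL_{n+1}(k)$ be a finite group of order divisible by $p$, and put $Y=\PP^n/G$. The following are equivalent.
\begin{enumerate}
\item Every Weil divisor on $Y$ has Cartier index prime to $p$.
\item $Y$ is isomorphic to the quotient of $\PP^n$ by a finite group of order prime to $p$.
\item Up to conjugation, one of the following holds.
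\begin{enumerate}
\item[(a)] $G$ is a group $\Lambda\rtimes W$ of affine transformations of the chart $x_0=1$, where $\Lambda$ is $Q$-balanced for some $Q>1$, and $W\subset\GL_n(k)$ preserves $\Lambda$ and has order prime to $p$.
\item[(b)] $p=n=2$ and $G=\Omega$.
\end{enumerate}
\end{enumerate}
In case \textup{(b)}, $Y$ is the weighted projective plane $\PP(1,3,5)$.
\end{theorem}

Theorem~\ref{thm:structure} determines the possible degrees and groups. Part (3) of the following corollary extends \cite[Corollary~1.3(2)]{LZ26}.

\begin{corollary}\label{cor:groups}
Let $n\ge2$ and $q=Qm>1$.
\begin{enumerate}
\item $\PP^n$ has a Galois self-cover of degree $q^n$ if and only if $m\mid Q-1$.
\item The group of such a cover is solvable if $m\ne60$.
\item The group is abelian if and only if the cover is additive or is, in suitable coordinates, the power map $[x_0^q:\dots:x_n^q]$ with $q$ prime to $p$.
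\end{enumerate}
\end{corollary}

The assumption that the field is algebraically closed can also be removed.

\begin{corollary}\label{cor:field}
Let $k_0$ be any field and $n\ge2$. Let $f:\PP^n_{k_0}\to\PP^n_{k_0}$ be a finite $k_0$-morphism of degree $q^n>1$ with Galois function field extension. Then $\mu_m\subset k_0$, and the conclusion of Theorem~\ref{thm:structure} holds with coordinates and blocks defined over $k_0$, with $\Lambda\subset k_0^n$, and with $M_i\subset k_0$. In particular, if $k_0\subset\mathbb R$, then $f=[x_0^2:\dots:x_n^2]$ in suitable coordinates.
\end{corollary}

In \cite{LZ26}, the bound $r_i\le2$ is read off from the Shephard--Todd tables, and a proof without them is given for abelian $G$. Appendix~\ref{app} proves the bound in general by a counting argument. None of our results therefore depends on a classification of reflection groups.

\medskip

Let $R_f$ be the ramification divisor of $f$, that is, the divisor of $\det(df)$. A pair $(X,\Delta)$ is \emph{log Calabi--Yau} when it is log canonical and $K_X+\Delta\sim_{\mathbb Q}0$. In connection with a conjecture of Gongyo (cf.\ \cite{BG17}), Luo and Zhang proved that $(\PP^n,R_f/(q-1))$ is log Calabi--Yau for Galois self-covers in characteristic zero \cite[Theorem~1.4]{LZ26}. We find the exact range of this statement.

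\begin{theorem}\label{thm:logcy}
Let $f$ be a Galois self-cover of $\PP^n$ with $n\ge2$. Then $(\PP^n,\frac1{q-1}R_f)$ is log Calabi--Yau if and only if $Q=1$. If $Q>1$, then $R_f$ contains a hyperplane with multiplicity $q-1+n(Q-1)$.
\end{theorem}

\begin{example}
Let $p=5$, and put $y_i=x_i^5-x_0^4x_i$ for $i=1,2$. Then
$$f=[x_0^{20}:y_1^4+y_2^4:y_1^2y_2^2]$$
is a Galois self-cover of $\PP^2$ of mixed type. Its group $\F_5^2\rtimes G(4,2,2)$ has order $400$. The line $\{x_0=0\}$ has coefficient $27/19$ in $R_f/(q-1)$.
\end{example}

\medskip

The \emph{essential dimension} $\ed(f)$ of Buhler and Reichstein \cite{BR97} is the least dimension of a cover from which $f$ is birationally obtained by base change. One calls $f$ \emph{incompressible} if $\ed(f)=n$. Galois self-covers are incompressible in characteristic zero \cite[Theorem~1.6]{LZ26}. In characteristic $p$, Artin--Schreier covers give counterexamples, following an observation of Fakhruddin (see \cite{KZ} and \cite[Example~5.4]{LZ26}). The additive covers turn out to be the only exceptions.

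\begin{theorem}\label{thm:ed}
Let $f$ be a Galois self-cover of $\PP^n$ with $n\ge2$. If $\deg f$ is a power of $p$, then $\ed(f)=1$. In all other cases, $\ed(f)=n$.
\end{theorem}

This decides the question of Koll\'ar and Zhuang \cite[Question~19]{KZ} for every Galois self-cover of a projective space. We do not treat inseparable or non-Galois maps. In particular, we do not answer the following extension of \cite[Question~1.7]{LZ26}, which Theorem~\ref{thm:ed} suggests.

\begin{question}
Is a finite separable endomorphism of $\PP^n$ incompressible whenever its degree has a prime factor different from $p$?
\end{question}

\section{Preliminaries}

\subsection{Reflection groups}

A \emph{pseudoreflection} is an element $\gamma\in\GL(V)$ of finite order such that $\gamma-1$ has rank one. It is a \emph{transvection} if it is unipotent.

\begin{theorem}[Chevalley--Shephard--Todd, Serre; {\cite[V, \S5]{Bou68}}]\label{thm:CST}
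Let $W\subset\GL(V)$ be finite of order prime to $p$. The ring $k[V]^W$ is polynomial exactly when $W$ is generated by pseudoreflections. In that case the degrees of its homogeneous generators, called the degrees of $W$, depend only on $W$, and their product is $|W|$.
\end{theorem}

\begin{lemma}\label{lem:hsop}
Let $F_1,\dots,F_r$ be forms of degrees $d_1,\dots,d_r$ on $V=k^r$ whose only common zero is the origin. Suppose that they are invariant under a group $W\subset\GL(V)$ of order $d_1\cdots d_r$. Then $k[V]^W=k[F_1,\dots,F_r]$, and $W$ contains every element of $\GL(V)$ fixing all the $F_i$.
\end{lemma}

\begin{proof}
The ring $k[V]$ is finite of degree $d_1\cdots d_r$ over the normal ring $k[F_1,\dots,F_r]$. The extension of fraction fields is therefore Galois with group $W$, and both claims follow.
\end{proof}

The next lemma is the lifting argument of \cite[Lemma~3.1]{LZ26}, which works whenever $q$ is prime to $p$.

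\begin{lemma}\label{lem:lift}
Let $f=[F_0:\dots:F_n]$ be a Galois self-cover of $\PP^n=\PP(V)$ with $n\ge1$, with group $G$ and with $q$ prime to $p$. Let $\Gamma\subset\GL(V)$ be the group fixing all the $F_i$. Then $\Gamma/\mu_q=G$ and $k[V]^\Gamma=k[F_0,\dots,F_n]$. All eigenvalues of elements of $\Gamma$ lie in $\mu_q$.
\end{lemma}

\begin{proof}
A lift of $g\in G$ multiplies $F=(F_0,\dots,F_n)$ by a constant, so exactly $q$ of the lifts of $g$ lie in $\Gamma$. Hence $|\Gamma|=q^{n+1}$, and Lemma~\ref{lem:hsop} applies. If $\gamma\in\Gamma$ and $\gamma v=cv$ with $v\ne0$, then $c^qF(v)=F(v)\neq0$.
\end{proof}

\begin{proposition}\label{prop:blocks}
Let $m>1$ be prime to $p$.
\begin{enumerate}
\item The group $W(\Phi)$ of a block of degree $m$ and rank $r$ is irreducible of order $m^r$. It contains the scalars $\mu_m$, and all eigenvalues of its elements lie in $\mu_m$.
\item If $p>0$, then in a suitable basis the $\F_p$-span of $W(\Phi)$ is $\Mat_r(\F)$, where $\F=\F_p(\mu_m)$.
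\item Let $W\subset\GL(V)$ be a finite group of order prime to $p$, generated by pseudoreflections, with all degrees equal to $m$. Then $V=\bigoplus V_i$ and $W=\prod W(\Phi_i)$ for blocks $\Phi_i$ of degree $m$ on $V_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is clear for $r=1$. For $r=2$, all claims but irreducibility follow from Lemma~\ref{lem:lift}. If $W(\Phi)$ were reducible, it would be diagonalizable by Maschke's theorem, and its image in $\PGL_2(k)$ would be cyclic.

For (2), let $R$ be the span. By (1), it is an $\F$-algebra whose elements have traces in $\F$. By Burnside's theorem it contains a $k$-basis $w_1,\dots,w_{r^2}$ of $\Mat_r(k)$. The map $x\mapsto(\operatorname{tr}(xw_j))_j$ embeds $R$ in $\F^{r^2}$, so $R\otimes_\F k=\Mat_r(k)$. Thus $R$ is central simple over $\F$, and $R\cong\Mat_r(\F)$ by Wedderburn's theorem. Choose matrix units $e_{ij}\in R$ and a nonzero vector $v$ in the image of $e_{11}$. The vectors $e_{i1}v$ form the required basis.

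For (3), decompose $V$ into irreducible summands $V_i$. A pseudoreflection acts nontrivially on exactly one of them, so $W=\prod W_i$ with $W_i\subset\GL(V_i)$ generated by pseudoreflections. All degrees of $W_i$ equal $m$, and Proposition~\ref{prop:rank} gives $\dim V_i\le2$. If $\dim V_i=1$, then $W_i=\mu_m$. Otherwise, let $\Phi_i$ be a pair of basic invariants. By Lemma~\ref{lem:hsop}, $W_i$ is the full stabilizer of $\Phi_i$, so its scalar subgroup is $\mu_m$. The group $W_i/\mu_m$ has order $m$, hence $\Phi_i$ defines its quotient map on $\PP^1$. It is not cyclic, because $W_i$ is irreducible.
\end{proof}

We also need the subgroups of $\PGL_2(k)$ of order divisible by $p$.

\begin{theorem}[Moore, Dickson; see {\cite[Theorem~B]{Fab}}]\label{thm:dickson}
Let $p>0$. A finite subgroup of $\PGL_2(k)$ of order divisible by $p$ with no fixed point on $\PP^1$ is one of the following: a conjugate of $\PSL_2(\F_b)$ or $\PGL_2(\F_b)$ for a power $b$ of $p$; a dihedral group of twice odd order, with $p=2$; or $A_5$, with $p=3$.
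\end{theorem}

\begin{corollary}\label{cor:dickson}
Let $K\subset\SL_2(k)$ be a finite irreducible group generated by unipotent elements. If $p^2$ divides $|K|$, then $K$ is conjugate to some $\SL_2(\F_b)$.
\end{corollary}

\begin{proof}
The kernel of $\SL_2(k)\to\PGL_2(k)$ has order prime to $p$. So we may assume that the image of $K$ is $\PSL_2(\F_b)$ or $\PGL_2(\F_b)$. Each element of order $p$ in this image has a unique unipotent lift, and this lift lies in $K$. Hence $K$ and $\SL_2(\F_b)$ have the same unipotent elements, and these generate both groups.
\end{proof}

\subsection{Additive polynomials}

Let $p>0$. An \emph{additive polynomial} on $k^n$ is a linear combination of the monomials $x_i^{p^j}$. The following lemma is a form of the theorem of Landweber and Stong on groups fixing a hyperplane pointwise \cite{LS87} (see also \cite{HS08}).

\begin{lemma}\label{lem:LS}
Let $\Lambda\subset k^n$ be a finite subgroup. In suitable linear coordinates, there are additive polynomials
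$$P_i=x_i^{Q_i}+(\text{terms of lower degree}),\qquad1\le i\le n,$$
which vanish on $\Lambda$ and satisfy $Q_1\cdots Q_n=|\Lambda|$. If all $Q_i$ equal $Q>1$, then $\Lambda$ is $Q$-balanced.
\end{lemma}

\begin{proof}
Let $E_j$ be the space of additive polynomials of degree at most $p^j$, and let $I_j\subset E_j$ consist of those vanishing on $\Lambda$. Let $U_j$ be the set of linear forms whose $p^j$-th power is the degree $p^j$ part of an element of $I_j$. Since $k$ is perfect, $U_j$ is a vector space of the same dimension as $I_j/I_{j-1}$, where $I_{-1}=0$. Taking $p$-th powers shows that $U_j\subset U_{j+1}$. Restriction embeds $E_j/I_j$ in $\operatorname{Hom}(\Lambda,k)$, so
$$\sum_{i=0}^j(n-\dim U_i)=\dim E_j/I_j\le\log_p|\Lambda|.$$
In particular, $\dim U_j=n$ for large $j$.

Choose coordinates adapted to the flag $(U_j)$, and let $a_i$ be the least $j$ with $x_i\in U_j$. This gives polynomials $P_i$ of the required shape with $Q_i=p^{a_i}$, and the inequality above says that $\prod Q_i\le|\Lambda|$. By B\'ezout's theorem, the zero scheme of $P_1,\dots,P_n$ has length $\prod Q_i$. It contains $\Lambda$, so it is reduced and equal to $\Lambda$. In particular, the linear parts of the $P_i$ are independent, which gives the last claim.
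\end{proof}

Being balanced does not depend on the coordinates: for $w\in\GL_n(k)$, the map $(w^{(Q)})^{-1}P_\Lambda(x_0,wx)$ again has the form \eqref{eq:additive}.

\begin{lemma}\label{lem:balanced}
Let $\Lambda\subset k^n$ be $Q$-balanced.
\begin{enumerate}
\item We have $|\Lambda|=Q^n$, and no nonzero polynomial of degree less than $Q$ vanishes on $\Lambda$. In particular, $\Lambda$ spans $k^n$ and determines $P_\Lambda$.
\item If $w\in\Mat_n(k)$ and $w\Lambda\subset\Lambda$, then $P_\Lambda(x_0,wx)=w^{(Q)}P_\Lambda(x_0,x)$.
\item The map $h=[x_0^Q:P_\Lambda]:\PP^n\to\PP^n$ is the quotient by $\Lambda$, and $R_h=(n+1)(Q-1)\{x_0=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The zero scheme of $P_\Lambda(1,x)$ has length $Q^n$, and it is reduced because $A_0$ is invertible. Its coordinate ring is spanned by the $Q^n$ monomials with all exponents less than $Q$. These monomials are therefore independent on $\Lambda$, which proves (1).

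At $x_0=1$, the difference of the two sides in (2) has degree less than $Q$ and vanishes on $\Lambda$. It is zero by (1).

Finally, $h$ is a $\Lambda$-invariant morphism of degree $Q^n=|\Lambda|$. It is \'etale on the chart $x_0=1$, and $\deg R_h=(n+1)(Q-1)$. This proves (3).
\end{proof}

\section{Proof of Theorems~\ref{thm:structure} and \ref{thm:quotient}}

We first identify a Sylow $p$-subgroup by looking at the ramification along one hyperplane. An intersection number bounds the order of the subgroup from above, and Lemma~\ref{lem:LS} bounds it from below.

\begin{lemma}\label{lem:sylow}
Assume condition \textup{(1)} of Theorem~\ref{thm:quotient}. Then, in suitable coordinates, some Sylow $p$-subgroup of $G$ is the group of translations by a $Q$-balanced subgroup of $k^n$, for some $Q>1$.
\end{lemma}

\begin{proof}
Let $\pi:\PP^n\to Y$ be the quotient map, and let $S$ be a Sylow $p$-subgroup of $G$. The surjection $\SL_{n+1}(k)\to\PGL_{n+1}(k)$ has finite kernel, so $S$ is the image of a finite $p$-subgroup of $\SL_{n+1}(k)$. Such a group is unipotent. Hence $S$ preserves a hyperplane, say $D=\{x_0=0\}$. The number $c$ of hyperplanes in the $G$-orbit of $D$ is prime to $p$.

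Let $B=\pi(D)$, and let $e$ be the ramification index of $\pi$ along $D$. Choose $j$ prime to $p$ such that $jB$ is Cartier. Then $\pi^*(jB)$ has degree $jec$, and
$$(jec)^n=|G|\cdot(jB)^n,\qquad(jB)^n\in\Z.$$
Let $Q$ be the largest power of $p$ dividing $e$. It follows that $|S|\le Q^n$, and in particular $Q>1$.

Let $I\subset G$ be the inertia group of $D$, consisting of the elements that fix $D$ pointwise. On the chart $x_0=1$ they have the form $x\mapsto\zeta x+\lambda$ with $\zeta\in k^*$. The translations form a normal $p$-subgroup $T\subset I$ of index prime to $p$. Let $\Lambda\subset k^n$ be the corresponding subgroup. Consider the factorization
$$\PP^n\longrightarrow\PP^n/T\longrightarrow\PP^n/I\longrightarrow Y.$$
The last map has ramification index one along the image of $D$; this holds also for imperfect residue fields \cite[I, \S7]{Ser79}. The middle map is Galois of degree prime to $p$. Hence $Q$ divides the ramification index of the first map along $D$. In other words, the order along $D$ of every nonzero $T$-invariant rational function is divisible by $Q$.

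The polynomial $P_i$ of Lemma~\ref{lem:LS} is $T$-invariant and has a pole of order $Q_i$ along $D$. Thus $Q\mid Q_i$ for every $i$, and
$$Q^n\le Q_1\cdots Q_n=|T|\le|S|\le Q^n.$$
So $T$ is a Sylow $p$-subgroup, and all $Q_i$ equal $Q$.
\end{proof}

The next step uses $n\ge2$. In dimension three, related groups generated by transvections were studied by Stepanov \cite{Ste12} and by Shchigolev and Stepanov \cite{SS16}.

\begin{lemma}\label{lem:normal}
Let $n\ge2$, and let $G\subset\PGL_{n+1}(k)$ be finite. Suppose that a Sylow $p$-subgroup $T$ of $G$ is the group of translations by a $Q$-balanced subgroup $\Lambda$. Then either $T$ is normal in $G$, or $p=n=2$ and $G$ is conjugate to $\Omega$.
\end{lemma}

\begin{proof}
Put $V=k^{n+1}$ and $H=\ker x_0$. We regard $\Lambda$ as a subgroup of $H$, and lift $T$ to the group of maps
$$\tau_\lambda(v)=v+x_0(v)\lambda,\qquad\lambda\in\Lambda.$$
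Call $H$ the axis of $T$. By conjugation, every Sylow $p$-subgroup has such a lift and an axis. Two Sylow subgroups with the same axis generate a $p$-group, so they coincide.

Suppose that there is a Sylow $p$-subgroup $T'\ne T$. Its axis $H'$ differs from $H$, so $T\cap T'=1$.

\medskip
\noindent\emph{Step 1: the group generated by $T$ and $T'$.}
Let $K\subset\GL(V)$ be generated by the two lifts. It fixes $Z=H\cap H'$ pointwise, and $\dim Z=n-1>0$. Hence $K$ contains no nontrivial scalar and embeds in $G$.

The kernel of $K\to\SL(V/Z)$ is unipotent, so it is a normal $p$-subgroup of $K$. It lies in both $T$ and $T'$, and is therefore trivial. The only $T$-stable line in $V/Z$ is $H/Z$, and the only $T'$-stable line is $H'/Z$. Thus $K$ is irreducible on $V/Z$. Since $p^2$ divides $|T|=Q^n$, Corollary~\ref{cor:dickson} identifies $K$ with $\SL_2(\F_b)$, where $b=Q^n$. This group is $2$-transitive on $\PP^1(\F_b)$, so we may take $T$ and $T'$ to be the upper and lower unitriangular subgroups.

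\medskip
\noindent\emph{Step 2: $p=n=Q=2$.}
The diagonal subgroup $C=\{\gamma_c\mid c\in\F_b^*\}$ of $K$ has order prime to $p$. We can therefore write
$$V=Z\oplus ke_1\oplus ke_2,\qquad H=Z\oplus ke_1,\qquad\gamma_ce_1=ce_1,\quad\gamma_ce_2=c^{-1}e_2,$$
where $e_1,e_2$ lift the chosen basis of $V/Z$. After scaling both vectors, we have $x_0(e_2)=1$. For $z\in Z$ and $\beta\in k$,
\begin{equation}\label{eq:conj}
\gamma_c\,\tau_{z+\beta e_1}\,\gamma_c^{-1}=\tau_{cz+c^2\beta e_1}.
\end{equation}
If $p$ is odd, then $\gamma_{-1}$ is central in $K$, and \eqref{eq:conj} gives $\Lambda\subset ke_1$. This is impossible, since $\Lambda$ spans $H$.

So $p=2$, and $C$ acts transitively on $T\setminus\{1\}$. By \eqref{eq:conj}, there is $z\in Z$ with
$$\Lambda=\{cz+c^2e_1\mid c\in\F_b\}.$$
Since $\Lambda$ spans $H$, we get $n=2$ and $z\ne0$. Let $y_0,y_1,y_2$ be the coordinates dual to $z,e_1,e_2$. The polynomial $y_0^2+y_1$ vanishes on $\Lambda$, so $Q=2$ by Lemma~\ref{lem:balanced}(1). Thus $b=4$ and $|K|=60$.

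\medskip
\noindent\emph{Step 3: $G=K$.}
The normalizer $N$ of $T$ in $G$ preserves $\PP(H)$, so it acts on the chart $x_0=1$ by affine maps. Its translation subgroup is a $2$-group containing $T$, hence equals $T$. As $\Lambda$ spans $H$, taking linear parts embeds $N/T$ in $\operatorname{Aut}(\Lambda)\cong S_3$. The order of $N/T$ is odd, so $N=TC\cong A_4$. The number of Sylow $2$-subgroups of $G$ is therefore $|G|/12$, which is a multiple of $5$.

Steps 1 and 2 apply to every Sylow $2$-subgroup $T'\ne T$. They show that its axis is stable under a subgroup of order $3$ of $N$. There are four such subgroups, all conjugate to $C$. Each has three distinct characters on $V$, so it preserves exactly three planes, one of which is $H$. Hence $G$ has at most $1+4\cdot2=9$ Sylow $2$-subgroups. It follows that $|G|=60$ and $G=K$.

\medskip
\noindent\emph{Step 4: $K=\Omega$.}
The form $u=y_0^2+y_1y_2$ is $TC$-invariant. The $C$-invariant quadratic forms are spanned by $y_0^2$ and $y_1y_2$, and only the multiples of $u$ among them are $T$-invariant. The sum of the translates of $u$ over the five cosets of $TC$ in $K$ is $K$-invariant and takes the value $1$ at $z$. It therefore equals $u$, and $K$ preserves $u$. A linear map preserving $u$ is determined by its action on $V/Z$, because $y_0^2=u+y_1y_2$. Both $K$ and $\Omega$ induce $\SL_2(\F_4)$ on $V/Z$, so $K=\Omega$.
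\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Assume (1). By Lemmas~\ref{lem:sylow} and \ref{lem:normal}, either (3b) holds, or $G$ has a normal Sylow $p$-subgroup consisting of the translations by a balanced $\Lambda$. In the second case $G$ preserves the fixed hyperplane $\{x_0=0\}$ of that subgroup, so it acts on the chart $x_0=1$ by affine maps. The Schur--Zassenhaus theorem gives a complement $W$ of order prime to $p$. It fixes the barycentre of any of its orbits. Taking this point as the origin gives (3a).

Assume (3a). By Lemma~\ref{lem:balanced}, $\PP^n/\Lambda\cong\PP^n$, and $w\in W$ acts on this quotient by $\operatorname{diag}(1,w^{(Q)})$. This gives (2).

Assume (3b). The smooth conic $u=y_0^2+y_1y_2=0$ has five $\F_4$-points. Of the $21$ lines defined over $\F_4$, five are tangent to the conic at these points, ten join two of the points, and six contain none of them. Let $u_5$ be the product of the equations of the five tangents, and $u_6$ the product of the equations of the last six lines. Both are invariant, since $\Omega$ is perfect. The forms $u,u_5,u_6$ have no common zero in $\PP^2$, and their degrees have product $60$. By Lemma~\ref{lem:hsop},
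$$Y\cong\PP(2,5,6)\cong\PP(1,3,5)\cong\PP^2/(\mu_3\times\mu_5).$$
This gives (2) and the last assertion.

Finally, assume (2), and let $\pi':\PP^n\to Y$ be a quotient map of degree $d$ prime to $p$. For a Weil divisor $B$, the divisor $dB=\pi'_*\pi'^*B$ is the norm of a Cartier divisor, hence Cartier. This gives (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We start with the converse. Each listed map is given by forms of degree $q$ with no common zero, so it has degree $q^n$. The stated group acts faithfully and has order $q^n$, by Proposition~\ref{prop:blocks}(1) and Lemma~\ref{lem:balanced}(1). It remains to see that the map is invariant. This is clear in cases (1) and (2). In case (3), $Q$ is a power of $|\F|$, so $P_{M_i}(x_0,x)$ is $\F$-linear in $x$ by Lemma~\ref{lem:balanced}(2). Applied entrywise, it is invariant under $M_i^{r_i}$ and commutes with $W(\Phi_i)\subset\GL_{r_i}(\F)$. The invariance follows.

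Now let $f$ be a Galois self-cover. A quotient map is unique up to an automorphism of the target, so it suffices to conjugate $G$ to one of the stated groups. If $Q=1$, this follows from Lemma~\ref{lem:lift}, Theorem~\ref{thm:CST} and Proposition~\ref{prop:blocks}(3).

Suppose that $Q>1$. The quotient $\PP^n/G$ is smooth, whereas $\PP(1,3,5)$ is singular. Theorem~\ref{thm:quotient} therefore gives $G=\Lambda\rtimes W$. Comparing orders, we see that $\Lambda$ is $Q$-balanced and $|W|=m^n$. If $m=1$, we are in case (2).

Let $m>1$. By Lemma~\ref{lem:balanced}, $f=g\circ h$, where $h=[x_0^Q:P_\Lambda]$ and $g$ is a Galois self-cover of degree $m^n$ with group $\operatorname{diag}(1,W^{(Q)})$. Let $\Gamma$ be the linear group attached to $g$ by Lemma~\ref{lem:lift}. Its elements have the form $c\cdot\operatorname{diag}(1,w^{(Q)})$, and the eigenvalue $c$ lies in $\mu_m$. Hence
$$\Gamma=\mu_m\cdot\operatorname{diag}(1,W^{(Q)}).$$
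This group is generated by pseudoreflections and preserves both summands of $k\oplus k^n$. It is thus a product $\Gamma_0\times\Gamma_1$ of pseudoreflection groups on the two summands, each with all degrees equal to $m$. The factor $\Gamma_1$ consists of the elements with $c=1$, so $\Gamma_1=W^{(Q)}$. As Frobenius is an automorphism of $k$, the group $W$ is also generated by pseudoreflections and has all degrees equal to $m$. By Proposition~\ref{prop:blocks}(3), $k^n=\bigoplus V_i$ and $W=\prod W(\Phi_i)$.

It remains to describe $\Lambda$, which is a module over the $\F_p$-span $R$ of $W$. The ring $R$ contains the scalars $\F$. Choose $1\ne\zeta\in\mu_m$, and let $\zeta_i\in W$ act by $\zeta$ on $V_i$ and trivially on the other summands. Then $(\zeta-1)^{-1}(\zeta_i-1)\in R$ is the projection to $V_i$. By Proposition~\ref{prop:blocks}(2), in suitable bases of the $V_i$ we have $R=\prod\Mat_{r_i}(\F)$. Applying the matrix units gives
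$$\Lambda=M_1^{r_1}\oplus\dots\oplus M_s^{r_s}$$
for finite $\F$-subspaces $M_i\subset k$. If $x$ is a coordinate on $V_i$, then $\prod_{\lambda\in M_i}(x-\lambda)$ vanishes on $\Lambda$. So $|M_i|\ge Q$ by Lemma~\ref{lem:balanced}(1), and equality holds because $|\Lambda|=Q^n$. In particular, $Q$ is a power of $|\F|$, which gives $m\mid Q-1$. We are in case (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
The condition in (1) is automatic if $Q=1$ or $m=1$, and is otherwise necessary by Theorem~\ref{thm:structure}(3). For existence, take the power map if $Q=1$. If $Q>1$, take the map with components $x_0^q$ and $(x_i^Q-x_0^{Q-1}x_i)^m$ for $1\le i\le n$.

Part (2) follows from the table in Remark~\ref{rem:blocks}.

For (3), a mixed cover has nonabelian group, since $\mu_m$ acts nontrivially on $M_i$. If a tame cover has a block $\Phi_i$ of rank two, then $s\ge2$, so the nonabelian group $W(\Phi_i)$ embeds in $G$. The remaining covers are the power maps and the additive covers, and their groups are abelian.
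\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
Let $k$ be an algebraic closure of $k_0$. We have $G\subset\PGL_{n+1}(k_0)$, and $f_k$ is Galois with group $G$. Suppose that $\gamma$ is a pseudoreflection and that $c\gamma\in\GL_{n+1}(k_0)$ for some $c\in k^*$. Since $n+1\ge3$, the polynomial $t-c$ is an invariant factor of $c\gamma$. Invariant factors do not change under field extension, so $c\in k_0$ and $\gamma\in\GL_{n+1}(k_0)$.

In the tame case, this shows that the group $\Gamma$ of Lemma~\ref{lem:lift} lies in $\GL_{n+1}(k_0)$. In the other cases, it shows that the fixed hyperplane of the Sylow $p$-subgroup is defined over $k_0$. Then $G$ acts on its complement by affine maps over $k_0$, and we may take as origin the barycentre of the $W$-orbit of a $k_0$-point. Thus $W\subset\GL_n(k_0)$ and $\Lambda\subset k_0^n$. The coefficients of $P_\Lambda$ lie in $k_0$, being the unique solution of a linear system over $k_0$.

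In all cases $\mu_m\subset k_0$. Each $V_i$ is spanned by the images of $w-1$ for $w\in W(\Phi_i)$, so it is defined over $k_0$. Its basic invariants, and the basis constructed in Proposition~\ref{prop:blocks}(2), can be chosen over $k_0$. The resulting normal form and $f$ are both defined over $k_0$, and their components span the same space. Hence they differ by a $k_0$-automorphism of the target. If $k_0\subset\mathbb R$, then $q=2$ and all blocks have rank one.
\end{proof}

Additive covers need not split into pieces of bounded rank.

\begin{example}
Let $J$ be the nilpotent Jordan block of size $n$, and let $\Lambda$ be the zero set of $x^{(p^2)}+Jx^{(p)}+x$. Suppose that $k^n=V_1\oplus V_2$ and $\Lambda=(\Lambda\cap V_1)\oplus(\Lambda\cap V_2)$. By Lemma~\ref{lem:balanced}(2), the projection $w$ to $V_1$ satisfies $w^{(p^2)}=w$ and $Jw^{(p)}=wJ$. So both summands are stable under the nilpotent semilinear operator $x\mapsto Jx^{(p)}$. The kernel of this operator is a line, hence $V_1=0$ or $V_2=0$.
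\end{example}

\section{Proof of Theorem~\ref{thm:logcy}}

The tame case follows the method of \cite[Section~4]{LZ26}. We use that a simple normal crossing pair with coefficients at most one is log canonical in every characteristic \cite[Corollary~2.11]{Kol13}.

\begin{proof}[Proof of Theorem~\ref{thm:logcy}]
Since $\deg R_f=(n+1)(q-1)$, only log canonicity is in question.

Suppose that $Q=1$, and let $F=(\Phi_1,\dots,\Phi_s)$ be the lift of $f$ to $V=\bigoplus V_i$, where $V_i=k^{r_i}$. On $V\setminus\{0\}$, it is the fibrewise $q$-th power map of a $\mathbb G_m$-bundle, which is \'etale, followed by a base change of $f$. Hence $R_f/(q-1)$ pulls back to the restriction of
$$\Delta=\sum_i\operatorname{pr}_i^*\Delta_i,\qquad\Delta_i=\tfrac1{q-1}\dv(\det d\Phi_i).$$
If $r_i=1$, then $\Delta_i$ is the origin with coefficient one. If $r_i=2$, the same reasoning shows that $(q-1)\Delta_i$ is the cone over the ramification divisor of a tame self-cover of $\PP^1$ of degree $q$. So $\Delta_i$ is a sum of lines whose coefficients are at most one and add up to two. On the blow-up of the origin, its crepant pullback has simple normal crossings, and the exceptional curve has coefficient one.

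The product of these models is a crepant simple normal crossing model of $(V,\Delta)$ with coefficients at most one. Thus $(V,\Delta)$ is log canonical. As $V\setminus\{0\}\to\PP^n$ is a Zariski locally trivial $\mathbb G_m$-bundle, $(\PP^n,R_f/(q-1))$ is log canonical too.

Suppose that $Q>1$, and put $D=\{x_0=0\}$. By Theorem~\ref{thm:structure}, $f=g\circ h$, where $h=[x_0^Q:P_\Lambda]$ and $g$ is either the identity or a tame cover with first block $y_0^m$. The hyperplane $\{y_0=0\}$ has multiplicity $m-1$ in $R_g$, and it pulls back to $QD$. By Lemma~\ref{lem:balanced}(3), the multiplicity of $D$ in $R_f=R_h+h^*R_g$ is
$$(n+1)(Q-1)+Q(m-1)=q-1+n(Q-1)>q-1.$$
So the pair is not log canonical.
\end{proof}

\section{Essential dimensions of Galois self-covers}

Let $L=k(\PP^n)$ be the function field of the source. By definition, $\ed(f)$ is the least transcendence degree of a field $k\subset E_0\subset L^G$ such that $L=L_0\otimes_{E_0}L^G$ for some finite extension $L_0/E_0$.

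Equivalently, $\ed(f)$ is the least transcendence degree of a $G$-stable field $k\subset L_1\subset L$ on which $G$ acts faithfully (cf.\ \cite{BR97}). Indeed, given $L_1$, take $L_0=L_1$ and $E_0=L_1^G$. Given $L_0$, take for $L_1$ the compositum of its $G$-conjugates.

The lower bound below is a special case of the fixed point method of Reichstein and Youssin \cite{RY00}. We include a proof that works in every characteristic.

\begin{lemma}\label{lem:valuation}
Let $\ell\ne p$ be a prime. Suppose that, in some affine coordinates $t_1,\dots,t_n$, the group $G$ contains the diagonal group $A=\mu_\ell^n$. Then $\ed(f)=n$.
\end{lemma}

\begin{proof}
Let $v:L^*\to\Z^n$ be the valuation which sends a polynomial in the $t_i$ to its lexicographically smallest exponent. If $u\in L^*$ is an eigenvector of $A$, comparison of leading terms shows that its character is $v(u)$ modulo $\ell$.

Let $L_1$ be as above. By the normal basis theorem, every character of $A$ occurs in $L_1$. So $v(L_1^*)$ surjects onto $(\Z/\ell)^n$ and has rank $n$. Elements with linearly independent values are algebraically independent over $k$. Hence $L_1$ has transcendence degree $n$.
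\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ed}]
If $m=1$, then $G$ is an elementary abelian $p$-group by Theorem~\ref{thm:structure}, and the following argument is standard (cf.\ \cite{Led04}). Choose an injective homomorphism $\chi:G\to(k,+)$. Since $H^1(G,L)=0$, there is $u\in L$ with $gu=u+\chi(g)$ for all $g\in G$. Then $G$ acts faithfully on $k(u)$. It acts trivially on $k$, so $\ed(f)=1$.

Let $m>1$. As in \cite[Proposition~5.2]{LZ26}, take $\ell=2$ if $m$ is even, and any prime $\ell\mid m$ otherwise. We claim that each $W(\Phi_i)$ contains the diagonal group $\mu_\ell^{r_i}$ in some basis. This is clear if $r_i=1$. If $r_i=2$, then $m$ is even, so $W(\Phi_i)/\mu_m$ contains an involution. A lift $w$ has eigenvalues $c$ and $-c$ with $c\in\mu_m$, by Proposition~\ref{prop:blocks}(1). Then $c^{-1}w$ and $-1$ generate the required subgroup.

It follows that $G$ contains the diagonal group $\mu_\ell^n$ in suitable affine coordinates, both in the tame case and in the mixed case. Lemma~\ref{lem:valuation} gives $\ed(f)=n$.
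\end{proof}

\appendix

\section{A classification free proof of the rank bound}\label{app}

In characteristic zero, the following bound is contained in \cite[Theorem~2.3]{LZ26}, where it is checked against the tables of \cite{ST54}.

\begin{proposition}\label{prop:rank}
Let $W\subset\GL_r(k)$ be a finite irreducible group of order prime to $p$, generated by pseudoreflections, with all degrees equal to $m>1$. Then $r\le2$.
\end{proposition}

Let $W\subset\GL_r(\mathbb C)$ be any finite reflection group, with degrees $d_i$. Let $\mathcal A$ be its set of reflecting hyperplanes, and let $e_H$ be the order of the pointwise stabilizer of $H\in\mathcal A$. We use three standard facts, whose proofs do not involve the classification \cite[Chapter~6]{OT92}.
\begin{enumerate}
\item[(a)] We have $\sum_H(e_H-1)=\sum_i(d_i-1)$. The divisor $\sum_He_HH$ is defined by a reduced weighted homogeneous polynomial in the basic invariants, called the discriminant.
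\item[(b)] The invariant polynomial vector fields form a free module of rank $r$ over the invariant ring. The polynomial degrees of a homogeneous basis add up to $|\mathcal A|$.
\item[(c)] The pointwise stabilizer $W_Z$ of a subspace $Z$ is generated by pseudoreflections (Steinberg).
\end{enumerate}
The proof combines the identities for orthogonal projections that underlie Dunkl systems \cite{CHL05} with the formula for the Milnor number of a weighted homogeneous singularity \cite{MO70}.

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
We first reduce to $k=\mathbb C$. If $p>0$, the representation lifts to the ring of Witt vectors of $k$, because $|W|$ is prime to $p$ \cite[\S15.5]{Ser77}. Averaging shows that the invariants of any subgroup, in any symmetric or tensor construction, have the same dimension before and after lifting. The lift is therefore absolutely irreducible and generated by pseudoreflections, and it has the same degrees. In characteristic zero the representation is defined over $\overline{\mathbb Q}$. So we may take $k=\mathbb C$, and we assume that $r\ge3$.

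\medskip
\noindent\emph{Step 1: counting hyperplanes.}
Put $\nu=|\mathcal A|$. By Lemma~\ref{lem:hsop}, $W$ contains $\mu_m$. Hence every homogeneous invariant vector field has polynomial degree congruent to $1$ modulo $m$. By Schur's lemma, those of degree one are the multiples of the Euler field. So (b) gives $\nu\equiv r\pmod m$ and $\nu\ge r+(r-1)m$. On the other hand, (a) gives $\nu\le r(m-1)$. Therefore
\begin{equation}\label{eq:count}
\nu=r+(r-1)m,\qquad\sum_He_H=(2r-1)m.
\end{equation}

\medskip
\noindent\emph{Step 2: a sum over intersections of codimension two.}
Let $Z$ range over the intersections of two distinct members of $\mathcal A$. Let $\nu_Z$ be the number of $H\in\mathcal A$ containing $Z$, and put $\delta_Z=\sum_{H\supset Z}e_H$. Fix a $W$-invariant Hermitian inner product, and let $\pi_H$ and $\pi_Z$ be the orthogonal projections to $H^\perp$ and $Z^\perp$. Then
$$\sum_{H\in\mathcal A}\pi_H=\frac\nu r\,\mathrm{id},\qquad\sum_{H\supset Z}\pi_H=\frac{\nu_Z}2\,\pi_Z.$$
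The first identity follows from Schur's lemma by taking traces. So does the second, if $W_Z$ is irreducible on $Z^\perp$. Otherwise $\nu_Z=2$ and the two lines $H^\perp$ are orthogonal, so the second identity still holds.

Fix $H\in\mathcal A$. Every other member of $\mathcal A$ contains exactly one $Z\subset H$. Applying the two identities to a nonzero vector of $H^\perp$ gives
$$\frac\nu r=1+\sum_{Z\subset H}\Bigl(\frac{\nu_Z}2-1\Bigr).$$
We multiply by $2e_H$, sum over $H$, and use \eqref{eq:count}. The result is
\begin{equation}\label{eq:sum}
\sum_Z\delta_Z(\nu_Z-2)=\frac{2(r-1)(2r-1)}r\,m^2.
\end{equation}

\medskip
\noindent\emph{Step 3: the left side of \eqref{eq:sum} is divisible by $m^2$.}
Let $d_1,d_2$ be the degrees of $W_Z$ on $Z^\perp$. By (a), its discriminant has weighted degree $\delta_Z=d_1+d_2+\nu_Z-2$. It is reduced, so its two partial derivatives vanish simultaneously only at the origin. The ideal they generate has colength
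$$\frac{(\delta_Z-d_1)(\delta_Z-d_2)}{d_1d_2}=1+\frac{\delta_Z(\nu_Z-2)}{|W_Z|}.$$
Hence $|W_Z|$ divides $\delta_Z(\nu_Z-2)$.

Let $N_Z$ be the setwise stabilizer of $Z$. Restricting $r-2$ general linear combinations of the basic invariants of $W$ gives a finite $N_Z$-invariant map $Z\to\mathbb C^{r-2}$ of degree $m^{r-2}$. The group $N_Z/W_Z$ acts faithfully on $Z$, so its order divides $m^{r-2}$. The contribution of the $W$-orbit of $Z$ to \eqref{eq:sum} is a multiple of
$$[W:N_Z]\,|W_Z|=\frac{m^r}{|N_Z/W_Z|},$$
and thus a multiple of $m^2$.

It follows that $r$ divides $2(r-1)(2r-1)$. Hence $r$ divides $2$, which contradicts $r\ge3$.
\end{proof}

\end{document}
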